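\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title{On Gabor Riesz bases with windows of bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lattices on which the indicator function of an interval generates a Gabor frame have been classified only in the rectangular case. We solve this problem at the critical density for arbitrary lattices, by finding all lattices on which the indicator generates a Riesz basis. We also find, for every $p\geq1$, all lattices of density one that admit a Gabor Riesz basis with a compactly supported window of finite $p$-variation. For $p<2$ the lattice must contain a pure modulation, for $p>2$ there is no restriction, and for $p=2$ the answer depends on a Diophantine condition. The case $p<2$ follows from a Balian--Low theorem for windows with jumps, which holds on arbitrary time-frequency sets.
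\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

For $z=(x,\xi)\in\R^2$ let $\rho(z)f(t)=e^{2\pi i\xi(t-x/2)}f(t-x)$. The Gabor system of a window $g\in L^2(\R)$ along a countable set $\Lambda\subset\R^2$ is
\[
\cG(g,\Lambda)=\{\rho(\lambda)g:\lambda\in\Lambda\}.
\]
It is a frame with bounds $A,B>0$ if
\[
A\|f\|_2^2\leq\sum_{\lambda\in\Lambda}|\ip{f}{\rho(\lambda)g}|^2\leq B\|f\|_2^2,\qquad f\in L^2(\R),
\]
and a Bessel sequence if the upper inequality holds. It is a Riesz sequence if $\|\sum c_\lambda\rho(\lambda)g\|_2^2$ lies between $A\|c\|_2^2$ and $B\|c\|_2^2$ for all $c\in\ell^2(\Lambda)$. It is a Riesz basis if it is both a frame and a Riesz sequence. Background can be found in \cite{Fol,Gro}.

A basic problem of the theory is to find all lattices on which a given window generates a frame \cite{GroM}. We study it at the critical density. Let $\cL$ be the set of lattices in $\R^2$ of covolume one, and let $\cR(g)$ be the set of lattices $\Lambda$ for which $\cG(g,\Lambda)$ is a Riesz basis. Then $\cR(g)\subset\cL$ by the density theorem \cite{RS}, and on a lattice in $\cL$ every Gabor frame is a Riesz basis. The closest known results are the following.
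\begin{enumerate}
\item For the window $\chi_{[0,c)}$ and rectangular lattices $a\Z\times b\Z$, the frame problem is the $abc$-problem. Dai and Sun \cite{DS} solved it, after work of Janssen \cite{Jan} and of Gu and Han \cite{GH}.
\item Gabardo, Lai and Wang \cite{GLW} found all sets on which $\chi_{[0,1)}$ generates an orthonormal basis. Liehr \cite{Lie} proved that a lattice in $\cL$ admits an orthonormal basis with a compactly supported window exactly when its projection to the time axis is discrete. This settled a conjecture of Han and Wang.
\item If $g$ lies in the Feichtinger algebra $M^1(\R)$, then $\cR(g)$ is empty. The same Balian--Low phenomenon holds on arbitrary sets \cite{FK,AFK,GOR}.
\end{enumerate}
The first result is confined to rectangular lattices, the second concerns exact orthogonality, and the third excludes windows with jumps. To our knowledge $\cR(g)$ has not been determined for the simplest window, $g=\chi_{[0,c)}$.

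In this paper we determine it. Let $\Gamma_0$ be the set of lattices in $\cL$ that contain a \emph{pure modulation}, that is, a point $(0,\xi)$ with $\xi\neq0$. Completing a primitive pure modulation to a basis shows that these are the sheared lattices
\[
\Lambda(a,s)=\Big\{\Big(ja,\frac{k+sj}{a}\Big):j,k\in\Z\Big\},\qquad a>0,\ s\in[0,1).
\]
For an integer $m\geq0$ put
\[
E_m=\Big\{s\in[0,1):1+2\sum_{j=1}^m e^{\pi isj^2}\cos j\theta=0\ \text{ for some }\theta\in\R\Big\}.
\]

\begin{thm}\label{thm:box}
For every $c>0$,
\[
\cR(\chi_{[0,c)})=\bigcup_{m=0}^\infty\Big\{\Lambda\Big(\frac{c}{2m+1},s\Big):s\in[0,1)\setminus E_m\Big\}.
\]
Each $E_m$ is finite, and $e^{\pi is}$ is algebraic for $s\in E_m$. Moreover $E_0=\emptyset$, $E_1=\{0\}$, and for $m\geq1$ the set $E_m$ contains $0$ but not $\frac12$.
\end{thm}

The main difficulty is to exclude the lattices outside $\Gamma_0$. The obstruction applies to a whole class of windows, whose extent we determine in terms of the $p$-variation
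\[
V_p(g)=\sup_{t_0<\dots<t_n}\Big(\sum_{i=1}^n|g(t_i)-g(t_{i-1})|^p\Big)^{1/p},\qquad 1\leq p<\infty.
\]
Let $\cR_p$ be the union of the sets $\cR(g)$ over all compactly supported $g$ with $V_p(g)<\infty$, and let
\[
\Gamma_1=\Big\{\Lambda\in\cL:\ \inf\{|x\xi|:(x,\xi)\in\Lambda,\ |\xi|\geq1\}>0\Big\}.
\]
For example, the lattice $\{(m+\alpha n,n):m,n\in\Z\}$ lies in $\Gamma_0$ exactly when $\alpha$ is rational, and in $\Gamma_1$ exactly when $\alpha$ is badly approximable.

\begin{thm}\label{thm:main}
We have
\[
\cR_p=\begin{cases}
\Gamma_0 & 1\leq p<2,\\
\Gamma_0\cup\Gamma_1 & p=2,\\
\cL & 2<p<\infty.
\end{cases}
\]
\end{thm}

The role of rational and irrational slopes recalls the Talbot effect. Oskolkov \cite{Osk} showed that the periodic Schr\"odinger evolution of a function of bounded variation is continuous at irrational times. Kapitanski and Rodnianski \cite{KR} related the regularity of the evolution to the continued fraction of the time. The Zak transform on a lattice outside $\Gamma_0$ is a quadratic exponential series of a similar kind, but our proofs do not use these results.

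Theorem~\ref{thm:main} is proved in three parts. Theorem~\ref{thm:sets} in Section~\ref{sec2} treats $p<2$, and is valid for arbitrary sets $\Lambda$. Theorem~\ref{thm:end} in Section~\ref{sec3} gives the obstruction at $p=2$. Theorem~\ref{thm:exist} in Section~\ref{sec4} constructs the windows. Theorem~\ref{thm:box} is then deduced in Section~\ref{sec5}, where compact support reduces the remaining question to the nonvanishing of a resultant. We first describe the two tools that are used throughout.

The first tool is the Bessel norm
\[
\|g\|_\Lambda=\sup_{\|f\|_2=1}\Big(\sum_{\lambda\in\Lambda}|\ip{f}{\rho(\lambda)g}|^2\Big)^{1/2}\in[0,\infty].
\]
With $\sigma((x,\xi),(y,v))=\xi y-xv$ we have $\rho(z)\rho(w)=e^{\pi i\sigma(z,w)}\rho(z+w)$. Hence $\|\rho(z)g\|_\Lambda=\|g\|_\Lambda$. By Minkowski's inequality, for a finite measure $\mu$ and $w\in C_c^\infty(\R)$,
\begin{equation}\label{eq:mink}
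\|g*\mu\|_\Lambda\leq\|\mu\|\,\|g\|_\Lambda,\qquad \|wg\|_\Lambda\leq\|\widehat w\|_1\|g\|_\Lambda .
\end{equation}

The second tool is the Zak transform adapted to a lattice $\Lambda=X\Z^2$, where $X\in SL_2(\R)$. There is a unitary operator $U$ on $L^2(\R)$, which maps the Schwartz class onto itself, such that $U\rho(Xz)U^{-1}=\rho(z)$ for all $z$ \cite[Chapter 4]{Fol}. Let $Zf(x,\omega)=\sum_kf(x+k)e^{-2\pi ik\omega}$ and define
\[
Wf(X(x,\omega))=e^{-\pi ix\omega}Z(Uf)(x,\omega).
\]
For a Schwartz function $f$ this reads $Wf(z)=\sum_k(U\rho(-z)f)(k)$. Put
\[
\tau_wF(z)=e^{\pi i\sigma(w,z)}F(z-w),\qquad \epsilon_{X(m,n)}=(-1)^{mn}.
\]
The standard properties of $Z$ \cite[Chapter 8]{Gro} take the following form.
\begin{enumerate}[(W1)]
\item $W$ is unitary from $L^2(\R)$ onto the space of \emph{quasi-periodic} functions, with norm $(\int_{\R^2/\Lambda}|F|^2)^{1/2}$. These are the locally square integrable $F$ with $F(z-\lambda)=\epsilon_\lambda e^{\pi i\sigma(\lambda,z)}F(z)$ for all $\lambda\in\Lambda$.
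\item $W\rho(w)=\tau_wW$ for $w\in\R^2$. In particular $W(\rho(\lambda)f)(z)=\epsilon_\lambda e^{2\pi i\sigma(\lambda,z)}Wf(z)$ for $\lambda\in\Lambda$.
\item $\|g\|_\Lambda=\|Wg\|_\infty$, and $\cG(g,\Lambda)$ is a Riesz basis with bounds $A,B$ if and only if $A\leq|Wg|^2\leq B$ almost everywhere.
\item If $f$ is a Schwartz function, then $Wf$ is smooth and has a zero. If $Uf(t)=e^{-\pi t^2}$, then the zeros of $Wf$ form a single coset of $\Lambda$.
\end{enumerate}

\medskip
{\bf Notation.} We write $T_h=\rho(h,0)$ and $M_\eta=\rho(0,\eta)$. We fix an even nonnegative $\varphi\in C_c^\infty(\R)$ of integral one, supported in $[-\frac12,\frac12]$, and put $\varphi_\delta=\delta^{-1}\varphi(\cdot/\delta)$. The Lebesgue measure of $S$ is $|S|$, and $D^-(\Lambda)$, $D^+(\Lambda)$ are the lower and upper Beurling densities. The letter $C$ denotes constants that may change from line to line.

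\section{$\cR_p$ is contained in $\Gamma_0$ for $p<2$}\label{sec2}

For a set $\Lambda\subset\R^2$ and $K>0$ let
\[
N_\Lambda(K)=\sup_{x,\xi}\#\big(\Lambda\cap([x,x+1/K)\times[\xi,\xi+K))\big).
\]
The set is \emph{relatively separated} if $N_\Lambda(1)<\infty$, and then $N_\Lambda(K)<\infty$ for all $K$. This condition is automatic when $\cG(g,\Lambda)$ is a frame or a Riesz sequence; see \cite[Section 2]{GOR}. Covering one rectangle by others gives $N_\Lambda(K)\leq\lceil K/L\rceil N_\Lambda(L)$ for $K\geq L$. Therefore the \emph{vertical density}
\[
\nu(\Lambda)=\lim_{K\to\infty}\frac{N_\Lambda(K)}{K}=\inf_{K>0}\frac{N_\Lambda(K)}{K}
\]
exists. In this section we prove the following Balian--Low theorem.

\begin{thm}\label{thm:sets}
Let $\Lambda\subset\R^2$ be relatively separated. Suppose that either $g\in L^1(\R)$ and $V_1(g)<\infty$, or $g$ is compactly supported and $V_p(g)<\infty$ for some $p<2$.
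\begin{enumerate}[(a)]
\item $\cG(g,\Lambda)$ is a Bessel sequence.
\item Assume $\nu(\Lambda)=0$. If $\cG(g,\Lambda)$ is a frame, then $D^-(\Lambda)>1$. If it is a Riesz sequence, then $D^+(\Lambda)<1$. In particular it is not a Riesz basis.
\item If $\cG(g,\Lambda)$ is a Riesz basis with lower bound $A$ and $V_1(g)<\infty$, then $A\leq C\,\nu(\Lambda)V_1(g)^2$, with an absolute constant $C$.
\end{enumerate}
\end{thm}

A lattice without pure modulations has $\nu(\Lambda)=0$. Indeed, given $L$, for all large $K$ no nonzero lattice point lies in $[-1/K,1/K]\times[-L,L]$, and then $N_\Lambda(K)\leq K/L+1$. Thus Theorem~\ref{thm:sets} gives $\cR_p\subset\Gamma_0$ for $p<2$.

The idea of the proof is that smoothing out a jump changes the window only on a short interval. By the next proposition, such a change has small Bessel norm when $\nu(\Lambda)=0$.

\begin{prop}\label{prop:bessel}
Let $1\leq p<2$. There is a constant $C_p$ such that, for every set $\Lambda$, every $K>0$ and every $u$ supported in an interval of length $1/K$,
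\[
\|u\|_\Lambda^2\leq C_p\,\frac{N_\Lambda(K)}{K}\,V_p(u)^2 .
\]
\end{prop}

We use two published inequalities. For compactly supported $f\in L^2(\R)$ put
\[
\cS f(x,\xi)=\int_{-\infty}^xf(t)e^{-2\pi i\xi t}\,dt .
\]
The variational Carleson theorem of Oberlin, Seeger, Tao, Thiele and Wright \cite[Theorem 1.2]{OSTTW} gives
\begin{equation}\label{eq:carleson}
\int_\R V_r(\cS f(\cdot,\xi))^2\,d\xi\leq C_r\|f\|_2^2,\qquad r>2 .
\end{equation}
(One passes from smooth $f$ to the present ones by Fatou's lemma.) Young's inequality \cite{You} gives
\begin{equation}\label{eq:young}
\Big|\int_\R v(t)\Phi'(t)\,dt\Big|\leq C_{p,r}V_p(v)V_r(\Phi),\qquad \frac1p+\frac1r>1,
\end{equation}
for compactly supported $v$ and absolutely continuous $\Phi$.

\begin{proof}[Proof of Proposition~\ref{prop:bessel}]
We may translate $u$, so assume that it is supported in $[0,1/K]$. The unitary dilation $f\mapsto K^{-1/2}f(\cdot/K)$ multiplies $V_p(u)$ by $K^{-1/2}$. It replaces $\Lambda$ by $\Lambda'=\{(Kx,\xi/K):(x,\xi)\in\Lambda\}$, and $N_{\Lambda'}(1)=N_\Lambda(K)$. It therefore suffices to treat $K=1$. Since $p<2$, we can fix $r>2$ with $1/p+1/r>1$.

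Let $f\in L^2(\R)$, and put $f_0=f\chi_{[0,2]}$ and $f_1(t)=tf_0(t)$. Then
\[
\cS f_0(\cdot,\xi)=\cS f_0(\cdot,\eta)-2\pi i\int_\eta^\xi\cS f_1(\cdot,\zeta)\,d\zeta .
\]
Take $r$-variations and average over $\eta\in[n,n+1]$. For every $\xi\in[n,n+1)$ we get
\[
V_r(\cS f_0(\cdot,\xi))\leq b_n:=\int_n^{n+1}\big[V_r(\cS f_0(\cdot,\eta))+2\pi V_r(\cS f_1(\cdot,\eta))\big]\,d\eta .
\]
By \eqref{eq:carleson} and the Cauchy--Schwarz inequality, $\sum_nb_n^2\leq C\|f_0\|_2^2$.

If $\lambda=(x,\xi)\in[0,1)\times[n,n+1)$, then $T_xu$ is supported in $[0,2]$. Applying \eqref{eq:young} with $v=\overline{T_xu}$ and $\Phi=\cS f_0(\cdot,\xi)$ gives $|\ip{f}{\rho(\lambda)u}|\leq CV_p(u)b_n$. Hence
\[
\sum_{\lambda\in\Lambda\cap([0,1)\times\R)}|\ip{f}{\rho(\lambda)u}|^2\leq CN_\Lambda(1)V_p(u)^2\int_0^2|f|^2 .
\]
By translation, the same holds for the strip $[k,k+1)\times\R$, with the integral taken over $[k,k+2]$. Summing over $k\in\Z$ finishes the proof.
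\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
Put $\Delta(g)=\inf\{\|g-h\|_\Lambda:h\in M^1(\R)\}$.

Suppose first that $g\in L^1(\R)$ and $V_1(g)<\infty$. Let $H=\chi_{[0,\infty)}$, and let $\mu$ be the distributional derivative of $g$. Then $\|\mu\|\leq V_1(g)$ and $g=H*\mu$ almost everywhere. The function $k_\delta=H-H*\varphi_\delta$ is supported in $[-\delta/2,\delta/2]$ and has $V_1(k_\delta)\leq2$. Since $g-g*\varphi_\delta=k_\delta*\mu$, Proposition~\ref{prop:bessel} and \eqref{eq:mink} give
\[
\|g-g*\varphi_\delta\|_\Lambda\leq C\big(\delta N_\Lambda(1/\delta)\big)^{1/2}V_1(g).
\]
Also $\|g*\varphi_\delta\|_\Lambda\leq\|g\|_1\|\varphi_\delta\|_\Lambda<\infty$, which proves (a) in this case. Since $g*\varphi_\delta\in L^1*M^1\subset M^1$, letting $\delta\to0$ yields
\begin{equation}\label{eq:dist}
\Delta(g)\leq C\,\nu(\Lambda)^{1/2}V_1(g).
\end{equation}

Suppose next that $g$ is supported in the interior of a compact interval $I$ and $V_p(g)<\infty$, with $p<2$. Then (a) follows directly from Proposition~\ref{prop:bessel}. The function $g$ has one-sided limits everywhere. So, given $\varepsilon>0$, finitely many points divide $I$ into open intervals on each of which $g$ oscillates by at most $\varepsilon$. Let $\vartheta$ map each of these open intervals to its midpoint and fix all other points of $\R$.

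The function $s=g\circ\vartheta$ is a step function supported in $I$, and $|g-s|\leq\varepsilon$. Since $\vartheta$ is nondecreasing, $V_p(s)\leq V_p(g)$. For a fixed $q\in(p,2)$ it follows that
\[
V_q(g-s)^q\leq(2\varepsilon)^{q-p}\big(2V_p(g)\big)^p .
\]
By Proposition~\ref{prop:bessel} with exponent $q$, $\|g-s\|_\Lambda\to0$ as $\varepsilon\to0$. If $\nu(\Lambda)=0$, then $\Delta(s)=0$ by \eqref{eq:dist}. Thus, for both classes of windows, $\nu(\Lambda)=0$ implies $\Delta(g)=0$.

We now use the following theorem of Gr\"ochenig, Ortega-Cerd\`a and Romero \cite[Corollary 1.2]{GOR}, whose first half is due to Ascensi, Feichtinger and Kaiblinger \cite{AFK}. For $h\in M^1(\R)$, if $\cG(h,\Lambda)$ is a frame then $D^-(\Lambda)>1$, and if it is a Riesz sequence then $D^+(\Lambda)<1$.

The analysis operators of $g$ and $h$ differ in norm by $\|g-h\|_\Lambda$, and so do the synthesis operators. Hence, if $\cG(g,\Lambda)$ is a frame or a Riesz sequence with lower bound $A$, and $\Delta(g)<\sqrt A$, then $\cG(h,\Lambda)$ has the same property for some $h\in M^1(\R)$. This proves (b). For a Riesz basis the two density inequalities would contradict each other, so $\Delta(g)\geq\sqrt A$. Together with \eqref{eq:dist} this proves (c).
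\end{proof}

\section{$\cR_2$ is contained in $\Gamma_0\cup\Gamma_1$}\label{sec3}

Proposition~\ref{prop:bessel} is not available at $p=2$, and we argue directly with the Zak transform.

\begin{thm}\label{thm:end}
Let $\Lambda\in\cL\setminus(\Gamma_0\cup\Gamma_1)$. If $g$ is compactly supported and $\cG(g,\Lambda)$ is a Riesz basis, then $V_2(g)=\infty$.
\end{thm}

Throughout this section $\Lambda$ and $g$ are as in the theorem, $A\leq|Wg|^2\leq B$, and $g$ is supported in $[-R,R]$. We assume for contradiction that $V:=V_2(g)<\infty$. Constants may depend on $g$ and $\Lambda$. We show that a fixed amount of quadratic variation can be found on an arbitrarily small set, away from any small set given in advance.

\begin{prop}\label{prop:intervals}
There are $\varepsilon_0,c_0>0$ with the following property. Let $S\subset\R$ be compact with $|S|\leq\varepsilon_0$, and let $\varepsilon>0$. Then there are finitely many non-overlapping intervals $[\alpha_i,\beta_i]$, each with an endpoint outside $S$, such that
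\[
\sum_i(\beta_i-\alpha_i)\leq\varepsilon,\qquad\sum_i|g(\beta_i)-g(\alpha_i)|^2\geq c_0 .
\]
\end{prop}

For $0<\delta\leq1$ put $g_\delta=g*\varphi_\delta$ and $d_\delta=g-g_\delta$. Both functions are supported in $I=[-R-1,R+1]$. For $h\neq0$,
\[
\|T_hg-g\|_2^2=\int_0^{|h|}\sum_{k\in\Z}|g(t+kh-h)-g(t+kh)|^2\,dt\leq|h|V^2 ,
\]
and therefore
\begin{equation}\label{eq:d}
\|d_\delta\|_2\leq V\sqrt\delta,\qquad\|T_hd_\delta-d_\delta\|_2\leq2V\sqrt{|h|}.
\end{equation}
Since $\Lambda\notin\Gamma_0$, for every $L\geq0$ we have
\begin{equation}\label{eq:thin}
\Lambda\cap\big([-\delta,\delta]\times[-L-1,L+1]\big)=\{0\}\qquad\text{for all small }\delta .
\end{equation}

Lemma~\ref{lem:zero} below locates a definite part of $d_\delta$ in the Zak domain. Lemmas~\ref{lem:spread} and~\ref{lem:comb} locate that part on the time axis. The device of smoothing the window and using a zero of its Zak transform is familiar from proofs of Balian--Low theorems \cite{Dau,Gau,NO}. The regularity in one direction that comes from compact support is also exploited in \cite{Lie}.

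\begin{lemma}\label{lem:zero}
There are $\gamma\in(0,\frac12]$, $c_1>0$ and points $z_\delta\in\R^2$ with the following property. Let
\[
Q_\delta=z_\delta+[-\gamma\delta,\gamma\delta]\times[-\gamma,\gamma],\qquad\Pi_\delta=W^{-1}\chi_{Q_\delta+\Lambda}W .
\]
Then $\|\Pi_\delta d_\delta\|_2\geq c_1\sqrt\delta$ for all small $\delta$.
\end{lemma}

\begin{proof}
Since $g_\delta\in C_c^\infty(\R)$, by (W4) the function $Wg_\delta$ has a zero $z_\delta$. Fix $w\in C_c^\infty(\R)$ equal to $1$ on $I$. We have
\[
T_hg_\delta-g_\delta=g*(T_h\varphi_\delta-\varphi_\delta),\qquad M_\eta g_\delta-g_\delta=(M_\eta w-w)g_\delta .
\]
By \eqref{eq:mink} and $\|g\|_\Lambda\leq\sqrt B$,
\[
\|T_hg_\delta-g_\delta\|_\Lambda\leq C|h|/\delta,\qquad\|M_\eta g_\delta-g_\delta\|_\Lambda\leq C|\eta| .
\]
By (W2) and (W3), $|Wg_\delta|$ is therefore Lipschitz, with constant $C/\delta$ in the first variable and $C$ in the second.

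For a small $\gamma$ independent of $\delta$ we obtain $|Wg_\delta|\leq\sqrt A/2$ on $Q_\delta$. Thus $|Wd_\delta|\geq\sqrt A/2$ almost everywhere on $Q_\delta$. By \eqref{eq:thin}, the translates of $Q_\delta$ by $\Lambda$ are disjoint for small $\delta$. Hence $\|\Pi_\delta d_\delta\|_2^2\geq\frac A4|Q_\delta|=A\gamma^2\delta$.
\end{proof}

In the next lemma functions act on $L^2(\R)$ by multiplication, and $\|\cdot\|$ is the operator norm.

\begin{lemma}\label{lem:spread}
For every compact $S\subset\R$ we have $\limsup_{\delta\to0}\|\Pi_\delta\chi_S\|^2\leq2|S|$.
\end{lemma}

\begin{proof}
By (W2), $\Pi_\delta M_\eta\Pi_\delta=0$ unless $(0,\eta)\in\Lambda+[-\delta,\delta]\times[-1,1]$. Given $L>1$, it follows from \eqref{eq:thin} that for small $\delta$ we have $\Pi_\delta M_\eta\Pi_\delta=0$ whenever $1<|\eta|\leq L$.

Let $w\in C_c^\infty(\R)$ with $w\geq\chi_S$. Multiplication by $w$ is the operator $\int\widehat w(\eta)M_\eta\,d\eta$, and $|\widehat w|\leq\int w$. So for small $\delta$,
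\[
\|\Pi_\delta\chi_S\|^2=\|\Pi_\delta\chi_S\Pi_\delta\|\leq\|\Pi_\delta w\Pi_\delta\|\leq2\int w+\int_{|\eta|>L}|\widehat w(\eta)|\,d\eta .
\]
Let $\delta\to0$, then $L\to\infty$, and then take the infimum over $w$.
\end{proof}

Since $\Lambda\notin\Gamma_1$, there are $\lambda_n=(x_n,\xi_n)\in\Lambda$ with $\xi_n\geq1$ and $x_n\xi_n\to0$. Then $x_n\to0$. Since $\Lambda\notin\Gamma_0$ we have $x_n\neq0$, and the discreteness of $\Lambda$ forces $\xi_n\to\infty$.

\begin{lemma}\label{lem:comb}
Fix $\kappa\in(0,1)$ and put $\delta_n=\kappa^2/\xi_n$. There are unimodular numbers $\zeta_n$ and continuous functions $m_n:\R\to[0,1]$ such that $m_n(t)=1$ whenever $|e^{2\pi i\xi_nt}-\zeta_n|\geq\kappa$, and
\[
\|\Pi_{\delta_n}(m_nd_{\delta_n})\|_2\leq(2\pi\kappa V+o(1))\sqrt{\delta_n}\qquad(n\to\infty).
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta_n$ and $d=d_\delta$. By (W2), $W\rho(\lambda_n)W^{-1}$ is multiplication by the $\Lambda$-periodic function $\epsilon_{\lambda_n}e^{2\pi i\sigma(\lambda_n,z)}$. Let $\zeta_n$ be the value of this function at $z_\delta$. For $z\in Q_\delta$ and large $n$,
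\[
|\sigma(\lambda_n,z-z_\delta)|\leq\gamma\xi_n\delta+\gamma|x_n|\leq\kappa^2 .
\]
Hence
\begin{equation}\label{eq:almost}
\|\Pi_\delta(\rho(\lambda_n)-\zeta_n)\|\leq2\pi\kappa^2 .
\end{equation}

Define
\[
b(t)=e^{2\pi i\xi_nt}-\zeta_n,\qquad q(t)=\frac{\overline{b(t)}}{\max(|b(t)|,\kappa)^2},\qquad m_n=bq .
\]
Then $0\leq m_n\leq1$, and $m_n=1$ where $|b|\geq\kappa$. Also $|q|\leq1/\kappa$. The map $\zeta\mapsto\overline\zeta/\max(|\zeta|,\kappa)^2$ is Lipschitz on $\C$ with constant $\kappa^{-2}$, so $q$ is Lipschitz with constant $2\pi\xi_n\kappa^{-2}$.

Put $f=qd$. By \eqref{eq:d},
\[
\|f\|_2\leq\frac{V\sqrt\delta}{\kappa},\qquad
\|T_{x_n}f-f\|_2\leq\frac{2\pi|x_n|\xi_n}{\kappa^2}V\sqrt\delta+\frac{2V}{\kappa}\sqrt{|x_n|}.
\]
The last expression is $o(\sqrt\delta)$, because $|x_n|/\delta=|x_n|\xi_n/\kappa^2\to0$. Since $\rho(\lambda_n)=e^{-\pi ix_n\xi_n}M_{\xi_n}T_{x_n}$, we get $\|M_{\xi_n}f-\rho(\lambda_n)f\|_2=o(\sqrt\delta)$. Finally,
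\[
m_nd=(M_{\xi_n}-\zeta_n)f=(\rho(\lambda_n)-\zeta_n)f+(M_{\xi_n}-\rho(\lambda_n))f ,
\]
and \eqref{eq:almost} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:intervals}]
Choose $\varepsilon_0\in(0,1)$ with $2\pi\varepsilon_0V+V\sqrt{2\varepsilon_0}<c_1/2$. Let $|S|\leq\varepsilon_0$ and $0<\kappa\leq\varepsilon_0$. In the notation of Lemma~\ref{lem:comb}, write $\delta=\delta_n$, $d=d_\delta$ and
\[
Y_n=\{t\in I\setminus S:|e^{2\pi i\xi_nt}-\zeta_n|\leq\kappa\}.
\]
We have $d=m_nd+\chi_S(1-m_n)d+\chi_{Y_n}(1-m_n)d$. The three lemmas and \eqref{eq:d} give
\[
c_1\sqrt\delta\leq\|\Pi_\delta d\|_2\leq\big(2\pi\kappa V+V\sqrt{2|S|}+o(1)\big)\sqrt\delta+\|\chi_{Y_n}d\|_2 .
\]
Put $c_0=c_1^2/4$ and fix $n$ so large that $\int_{Y_n}|d|^2\geq c_0\delta$.

By Jensen's inequality, $|d(t)|^2\leq\int|g(t)-g(t-h)|^2\varphi_\delta(h)\,dh$. So there is $h$ with $0<|h|\leq\delta$ and
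\[
\int_{Y_n}|g(t)-g(t-h)|^2\,dt\geq c_0\delta\geq c_0|h| .
\]
Splitting the integral into residue classes modulo $h$, we find $t_0$ such that
\[
\sum_{t\in(t_0+h\Z)\cap Y_n}|g(t)-g(t-h)|^2\geq c_0 .
\]
Take the intervals with endpoints $t$ and $t-h$, for the finitely many $t$ in this sum. They do not overlap, and each has an endpoint outside $S$. They lie in $[-R-2,R+2]$, and on them
\[
|e^{2\pi i\xi_nt}-\zeta_n|\leq\kappa+2\pi\xi_n\delta\leq8\kappa .
\]
This inequality holds on a proportion at most $4\kappa$ of each period $1/\xi_n\leq1$. The total length of the intervals is therefore at most $4(2R+5)\kappa$, which is at most $\varepsilon$ if $\kappa$ was chosen small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
We apply Proposition~\ref{prop:intervals} repeatedly, so that the $j$th family of intervals has total length at most $2^{-j-1}\varepsilon_0$. Suppose that the first $j-1$ families have been chosen, and let $J$ be the union of their intervals. Then $J$ is compact and $|J|<\varepsilon_0/2$. For some $\eta>0$ the closed $\eta$-neighborhood $S$ of $J$ has $|S|\leq\varepsilon_0$.

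Apply the proposition to this $S$ with $\varepsilon=\min(\eta,2^{-j-1}\varepsilon_0)$. Each new interval has length at most $\eta$ and an endpoint outside $S$, so it misses $J$. After $j$ steps we have non-overlapping intervals on which the squared increments of $g$ add up to at least $jc_0$. Hence $V^2\geq jc_0$ for every $j$, a contradiction.
\end{proof}

\section{$\cR_2$ contains $\Gamma_1$, and $\cR_p$ contains $\cL$ for $p>2$}\label{sec4}

We now construct the windows required by Theorem~\ref{thm:main}.

\begin{thm}\label{thm:exist}
Let $\Lambda\in\cL$. There is a compactly supported $g$ such that $\cG(g,\Lambda)$ is a Riesz basis and $V_p(g)<\infty$ for every $p>2$. If $\Lambda\in\Gamma_1$, then also $V_2(g)<\infty$.
\end{thm}

The window will be a truncation of the function in the next proposition. Its regularity comes from Proposition~\ref{prop:bessel} by duality, which explains why the same exponent $2$ appears on both sides of Theorem~\ref{thm:main}.

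\begin{prop}\label{prop:window}
Let $\Lambda\in\cL$. There is $g_0\in L^2(\R)$ such that $\cG(g_0,\Lambda)$ is an orthonormal basis and
\begin{align}
\|M_\eta g_0-g_0\|_\Lambda&\leq C|\eta|,\qquad\eta\in\R,\label{eq:vert}\\
|\ip{g_0}{u'}|&\leq C\|u\|_\Lambda,\qquad u\in C_c^\infty(\R).\label{eq:hor}
\end{align}
\end{prop}

\begin{proof}
By (W4) there is a smooth quasi-periodic $F_0$ whose zero set is a coset $z_0+\Lambda$. Let $Q=[y_1,y_2]\times[v_1,v_2]$ be a square centered at $z_0$, so small that its translates by $\Lambda$ are disjoint. Outside $Q+\Lambda$ put $F=F_0/|F_0|$.

On the two horizontal sides of $Q$ write $(F_0/|F_0|)(y,v_j)=e^{i\theta_j(y)}$, with $\theta_1,\theta_2$ smooth and real. On $Q$ define
\[
F(y,v)=\exp\Big(i\,\frac{(v_2-v)\theta_1(y)+(v-v_1)\theta_2(y)}{v_2-v_1}\Big),
\]
and extend $F$ to $Q+\Lambda$ by quasi-periodicity. Then $F$ is quasi-periodic and $|F|=1$. It is piecewise smooth, with derivatives bounded on bounded sets, and it jumps only across the vertical sides of the squares $Q+\lambda$. Consequently, for $|h|\leq1$,
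\begin{equation}\label{eq:F}
\|\tau_{(0,h)}F-F\|_\infty\leq C|h|,\qquad\int_{\R^2/\Lambda}|\tau_{(h,0)}F-F|\leq C|h| .
\end{equation}
Indeed, $|\tau_wF-F|$ is $\Lambda$-periodic, so both bounds need only be checked on a bounded fundamental domain. There $F$ is uniformly Lipschitz on vertical lines. On horizontal lines it is uniformly Lipschitz apart from a bounded number of jumps.

Let $g_0=W^{-1}F$. By (W3), $\cG(g_0,\Lambda)$ is an orthonormal basis. The first bound in \eqref{eq:F} gives \eqref{eq:vert}, the case $|\eta|>1$ being trivial. The second bound gives
\[
|\ip{T_hg_0-g_0}{u}|\leq C|h|\,\|Wu\|_\infty=C|h|\,\|u\|_\Lambda .
\]
Dividing by $|h|$ and letting $h\to0$ proves \eqref{eq:hor}.
\end{proof}

\begin{lemma}\label{lem:count}
If $\Lambda\in\Gamma_1$, then $\sup_{K\geq1}N_\Lambda(K)<\infty$.
\end{lemma}

\begin{proof}
The lattice contains no pure modulation, since a multiple of one would violate the definition of $\Gamma_1$. So there is an integer $n$ such that every nonzero $(x,\xi)\in\Lambda$ satisfies $|x\xi|\geq n^{-2}$ if $|\xi|\geq1$, and $|x|\geq1/n$ if $|\xi|<1$. For $K\geq1$, a half-open rectangle of width $1/(nK)$ and height $K/n$ then contains at most one lattice point. Hence $N_\Lambda(K)\leq n^2$.
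\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Take $g_0$ from Proposition~\ref{prop:window} and $w\in C_c^\infty(\R)$ with $w(0)=1$. Put $g=w(\cdot/R)g_0$. Then
\[
g-g_0=\int\widehat w(\eta)(M_{\eta/R}g_0-g_0)\,d\eta ,
\]
so $\|g-g_0\|_\Lambda\leq C/R$ by \eqref{eq:vert}. For large $R$, (W3) shows that $\cG(g,\Lambda)$ is a Riesz basis. It remains to show that a representative of $g_0$ has the asserted variation on every compact interval $I$, since multiplication by $w(\cdot/R)$ then gives the same for $g$ on $\R$.

Let $t_0<\dots<t_n$ be Lebesgue points of $g_0$, and let $u=\sum_ia_i\chi_{[t_{i-1},t_i)}$. Apply \eqref{eq:hor} to $u*\varphi_\delta$, use \eqref{eq:mink}, and let $\delta\to0$. This gives
\begin{equation}\label{eq:dual}
\Big|\sum_{i=1}^n\overline{a_i}\,\big(g_0(t_i)-g_0(t_{i-1})\big)\Big|\leq C\|u\|_\Lambda .
\end{equation}

Let $p>2$, and let $p'<2$ be the conjugate exponent. In any sum defining $V_{p'}(u)$, each step of $u$ takes part in at most two nonzero increments. Hence $V_{p'}(u)\leq2(\sum|a_i|^{p'})^{1/p'}$. If all $t_i$ lie in $I$, Proposition~\ref{prop:bessel} bounds the right side of \eqref{eq:dual} by $C_{I,p}(\sum|a_i|^{p'})^{1/p'}$. By duality,
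\[
\sum_i|g_0(t_i)-g_0(t_{i-1})|^p\leq C_{I,p}^p .
\]
In particular $g_0$ has a right limit along its Lebesgue points at every point. These limits define a representative of $g_0$ with finite $p$-variation on compact intervals, for every $p>2$.

Now let $\Lambda\in\Gamma_1$. In \eqref{eq:dual} take $u=\chi_{[s,t)}$ with $0<t-s\leq1$. Proposition~\ref{prop:bessel} with $K=1/(t-s)$ and Lemma~\ref{lem:count} give $|g_0(t)-g_0(s)|\leq C\sqrt{t-s}$. The representative above is therefore H\"older continuous of order $\frac12$, and has finite $2$-variation on compact intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The system $\cG(\chi_{[0,a)},\Lambda(a,s))$ consists of an orthogonal basis of exponentials on each interval $[ja,(j+1)a)$. Hence $\Gamma_0\subset\cR_p\subset\cL$ for every $p$. The remaining inclusions are given by Theorems~\ref{thm:sets}, \ref{thm:end} and~\ref{thm:exist}.
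\end{proof}

\section{$\cR(\chi_{[0,c)})$ consists of sheared lattices}\label{sec5}

It remains to prove Theorem~\ref{thm:box}. For an integer $n\geq0$ define
\[
P_{n,s}(\theta)=\sum_je^{\pi isj^2}e^{ij\theta},\qquad j=-\tfrac{n-1}2,\ -\tfrac{n-1}2+1,\ \dots,\ \tfrac{n-1}2 ,
\]
with $P_{0,s}=0$. Thus $E_m$ is the set of $s\in[0,1)$ for which $P_{2m+1,s}$ has a real zero.

\begin{prop}\label{prop:zeros}
If $n$ is even, then $P_{n,s}(\pi)=0$ for every $s$. The sets $E_m$ have the properties listed in Theorem~\ref{thm:box}.
\end{prop}

\begin{proof}
For even $n$ the indices $j$ are half-integers, and the terms $j$ and $-j$ cancel at $\theta=\pi$.

Clearly $E_0=\emptyset$. For $m\geq1$ consider
\[
\Phi(w,z)=\sum_{|j|\leq m}w^{j^2}z^{j+m},\qquad\Psi(w,z)=\sum_{|j|\leq m}w^{m^2-j^2}z^{j+m}.
\]
As a polynomial in $z$, $\Psi$ is monic of degree $2m$. The resultant
\[
r(w)=\prod_{\Psi(w,\zeta)=0}\Phi(w,\zeta),
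\]
with roots counted by multiplicity, is a polynomial in $w$ with integer coefficients. We have $\Phi(0,z)=z^m$ and $\Psi(0,z)=z^{2m}+1$. Hence $r(0)=1$, and $r$ is not the zero polynomial.

Suppose that $P_{2m+1,s}(\theta)=0$ with $\theta$ real, and put $w=e^{\pi is}$, $z=e^{i\theta}$. Then $\Phi(w,z)=0$. Conjugating and replacing $j$ by $-j$ gives $\Psi(w,z)=0$. Thus $r(e^{\pi is})=0$ for all $s\in E_m$. So $E_m$ is finite and these numbers $e^{\pi is}$ are algebraic.

For $s=0$, $P_{2m+1,0}$ is the Dirichlet kernel, which has real zeros when $m\geq1$. For $m=1$, the equation $1+2e^{\pi is}\cos\theta=0$ forces $e^{\pi is}$ to be real, so $E_1=\{0\}$. For $s=\frac12$, the coefficient $e^{\pi isj^2}$ is $1$ for even $j$ and $i$ for odd $j$. The real and imaginary parts of $P_{2m+1,1/2}(\theta)$ are then, in some order, the Chebyshev polynomials $U_m(\cos\theta)$ and $U_{m-1}(\cos\theta)$. These have no common zero.
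\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
By Theorem~\ref{thm:sets} and the density theorem, $\cR(\chi_{[0,c)})\subset\Gamma_0$. So let $\Lambda=\Lambda(a,s)$, and put $\ell=c/a$. The unitary operator $Uf(t)=\sqrt a\,e^{-\pi ist^2}f(at)$ satisfies
\[
U\rho\Big(ja,\frac{k+sj}a\Big)U^{-1}=\rho(j,k),\qquad U\chi_{[0,c)}(t)=\sqrt a\,e^{-\pi ist^2}\chi_{[0,\ell)}(t).
\]
For $x\in[0,1)$ let $n=n(x)=\lceil\ell-x\rceil$. This is the number of integers $k\geq0$ with $x+k<\ell$. Substituting $k=j+\frac{n-1}2$, we obtain
\[
|Z(U\chi_{[0,c)})(x,\omega)|=\sqrt a\,\Big|\sum_{k=0}^{n-1}e^{-\pi is(x+k)^2-2\pi ik\omega}\Big|
=\sqrt a\,\Big|P_{n,s}\Big(2\pi\big(\omega+sx+s\tfrac{n-1}2\big)\Big)\Big| .
\]
The function $|P_{n,s}|$ is continuous and $2\pi$-periodic. By (W3), the system is a Riesz basis if and only if $P_{n,s}$ has no real zero for each value $n$ that $n(x)$ takes on a set of positive measure.

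If $\ell$ is not an integer, these values are $\lfloor\ell\rfloor$ and $\lfloor\ell\rfloor+1$, and one of them is even. If $\ell$ is an integer, the only value is $\ell$. By Proposition~\ref{prop:zeros}, we have a Riesz basis exactly when $\ell=2m+1$ for some $m\geq0$ and $s\notin E_m$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item An inequality of Carleson type cannot be avoided in Theorem~\ref{thm:sets}. For arbitrary $x_n\in[0,1]$, the set $\{(x_n,n):n\in\Z\}$ is separated. The Bessel inequality for $\chi_{[0,1)}$ on this set gives
\[
\sum_{n\in\Z}\Big|\int_{x_n}^1f(t)e^{-2\pi int}\,dt\Big|^2\leq C\|f\|_{L^2(0,1)}^2 ,
\]
which is the linearized form of Carleson's maximal inequality on $\Z$.
\item Theorem~\ref{thm:sets} also applies to the one-sided exponential $e^{-t}\chi_{[0,\infty)}(t)$. Taking Fourier transforms, we see that the Cauchy kernel and the sinc function generate no Riesz basis on a lattice that meets the time axis only at the origin.
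\item The windows of Theorem~\ref{thm:exist} have Riesz bounds $1+O(1/R)$. By \cite{Lie}, they cannot be made orthonormal when $\Lambda\notin\Gamma_0$.
\item Theorem~\ref{thm:box} concerns the critical density only. We do not determine the non-rectangular lattices of covolume less than one on which $\chi_{[0,c)}$ generates a frame.
\end{enumerate}
\end{rem}

\end{document}
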